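\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\X{\mathcal X}
\def\e{\mathrm e}
\def\ev{E\!V}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\numberwithin{equation}{section}

\begin{document}

\title[Hitting Times and Extreme Values via one inequality]
{Hitting Time Statistics and Extreme Value Laws via a single inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Hitting Time Statistics, Extreme Value Theory, Stationary processes}
\subjclass[2020]{37A50, 37B20, 60G10, 60G70}

\begin{abstract}
Freitas, Freitas and Todd showed that, for a dynamical system with an
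absolutely continuous invariant measure, Hitting Time Statistics to balls and
Extreme Value Laws determine each other. We give a shorter proof, in which both
implications are read off from one inequality. Each small ball is paired with
the sample size for which the two problems involve exactly the same number of
iterates. A union bound compares the two probabilities, and every large sample
size arises in this way. The value of the density and the type of the
observable enter only in the computation of the normalising constants.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is a short proof of the equivalence between Extreme Value
Laws (EVL) and Hitting Time Statistics (HTS) established by Freitas, Freitas
and Todd \cite[Theorems 1 and 2]{FFT1}.

Throughout, $f$ is a measurable map of a $d$-dimensional Riemannian manifold
$\X$, preserving a Borel probability measure $\mu$. Unless stated otherwise,
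$\mu$ is absolutely continuous (an \emph{acip}), with density $\rho$. We fix a
point $\zeta$ in the support of $\mu$ and write
\[
B_\delta:=\{x:\dist(x,\zeta)<\delta\},\qquad h(\delta):=\mu(B_\delta).
\]
Points and small spheres have zero volume, so
\begin{equation}\label{eq:h}
h \text{ is positive and continuous for small }\delta>0,
\quad\text{and}\quad \lim_{\delta\to0}h(\delta)=0.
\end{equation}
Lebesgue's Differentiation Theorem is said to hold at $\zeta$ if
$h(\delta)/\Leb(B_\delta)\to\rho(\zeta)$ as $\delta\to0$.

\subsection{Extreme Value Laws}\label{subsec:EVL}

Given an observable $\varphi$, put $X_j:=\varphi\circ f^j$ and
$M_n:=\max\{X_0,\ldots,X_{n-1}\}$. For levels $u_n(y)=y/a_n+b_n$, with $a_n>0$
and $b_n\in\R$, we consider the two limits
\begin{align}
n\mu\big(X_0>u_n(y)\big)&\to\tau(y),\label{eq:tau}\\
\mu\big(M_n\le u_n(y)\big)&\to H(y),\label{eq:H}
\end{align}
as $n\to\infty$. Following \cite[Section 1.1]{FFT1} and
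\cite[Definition 2.1]{FFT2}, we say that $M_n$ has the \emph{EVL} $H$ if $H$ is
a non-degenerate distribution function (d.f.), \eqref{eq:H} holds on $\R$, and
\eqref{eq:tau} holds on $J_i$ with $\tau=\tau_i$, for one of
\[
\begin{array}{ll}
\tau_1(y)=\e^{-y}, & y\in J_1:=\R;\\
\tau_2(y)=y^{-\alpha}, & y\in J_2:=(0,\infty);\\
\tau_3(y)=(-y)^{\alpha}, & y\in J_3:=(-\infty,0).
\end{array}
\]
Here $\alpha>0$. Each $\tau_i$ is a decreasing bijection from $J_i$ onto
$(0,\infty)$. (Prescribing the form of $\tau$ loses nothing; see
Remark~\ref{rem:tau}.) The \emph{classical} law $\ev_i$ is the d.f.\ which
equals $\e^{-\tau_i}$ on $J_i$. These are the Gumbel, Fr\'echet and Weibull
laws, respectively.

Let $\hat M_n$ be the maximum of $n$ independent copies of $X_0$. Under
\eqref{eq:tau}, the probability that $\hat M_n\le u_n(y)$ is
\begin{equation}\label{eq:iid}
\big(1-\mu(X_0>u_n(y))\big)^n\to\e^{-\tau(y)}.
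\end{equation}
Thus the EVL of $M_n$ \emph{coincides with that of $\hat M_n$} precisely when
$H=\e^{-\tau_i}$ on $J_i$.

The observables are $\varphi(x)=g(\dist(x,\zeta))$, with
$g:[0,\infty)\to\R\cup\{+\infty\}$. The function $g$ maps a neighbourhood of
$0$ onto an interval, is strictly decreasing there, and is bounded elsewhere by
a constant smaller than $g(0)$. This gives the identity used throughout
\cite{FFT1}:
\begin{equation}\label{eq:ball}
\{X_0>u\}=B_{g^{-1}(u)}\quad\text{for all $u<g(0)$ close enough to $g(0)$.}
\end{equation}
There are three types of $g$, defined by the following limits as
$s\uparrow g(0)$.
\begin{enumerate}[Type 1:]
\item for some positive function $p$ and all $y\in\R$,
\[g^{-1}(s+yp(s))/g^{-1}(s)\to\e^{-y};\]
\item $g(0)=+\infty$ and, for some $\beta>0$ and all $y>0$,
\[g^{-1}(sy)/g^{-1}(s)\to y^{-\beta};\]
\item $g(0)=D<+\infty$ and, for some $\gamma>0$ and all $y>0$,
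\[g^{-1}(D-(D-s)y)/g^{-1}(s)\to y^{\gamma}.\]
\end{enumerate}

These conditions correspond to the classical domains of attraction, for which
see \cite[Chapter 1]{LLR}. In \cite{Col}, Collet obtained the Gumbel law for
$g=-\log$ and a class of non-uniformly hyperbolic interval maps. An account of
the later theory is given in \cite{book}.

\subsection{Hitting Time Statistics}

For a measurable set $A$, let $r_A(x):=\min\{j\ge1:f^j(x)\in A\}$, with
$\min\emptyset=\infty$. The system has \emph{HTS $G$ to balls at $\zeta$} if,
for every $t\ge0$,
\begin{equation}\label{eq:HTS}
\lim_{\delta\to0}\mu\left(r_{B_\delta}\ge\frac{t}{h(\delta)}\right)=G(t).
\end{equation}
At $t=0$ this always holds, with $G(0)=1$. The HTS are \emph{exponential} if
$G(t)=\e^{-t}$.

In \cite{HSV,BSTV}, exponential laws for return times were obtained from mixing
and from inducing, and in \cite{HLV} the laws for return times and for hitting
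times were shown to determine each other. The possible limit laws for hitting
times of ergodic aperiodic systems were described in \cite{KL}; in particular,
they are continuous.

\subsection{Main Results}

The first theorem passes from hitting times to maxima.

\begin{theorem}\label{thm:HTS-EVL}
Let $\mu$ be an acip, and suppose that Lebesgue's Differentiation Theorem holds
at $\zeta$, with $0<\rho(\zeta)<\infty$. Let $g$ be of type $i$, and put
$\alpha=\beta d$ if $i=2$ and $\alpha=\gamma d$ if $i=3$.
\begin{itemize}
\item If there are HTS $G$ to balls at $\zeta$, then for suitable $a_n,b_n$ the
limits \eqref{eq:tau} and \eqref{eq:H} hold on $J_i$, with $\tau=\tau_i$ and
$H=G\circ\tau_i$. Provided $1-G$ has total mass one, that is, $G(t)\to0$ as
$t\to\infty$, this $H$ extends to a continuous d.f.\ which is an EVL for $M_n$.
\item If the HTS are exponential, then this EVL is $\ev_i$, and it coincides
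with that of $\hat M_n$.
\end{itemize}
\end{theorem}

The two provisos, on $\rho(\zeta)$ and on the mass, are tacit in \cite{FFT1}.
Neither can be dropped, as we explain in Section~\ref{sec:hyp}. For the
converse, the Differentiation Theorem assumed in \cite{FFT1} is not needed.

\begin{theorem}\label{thm:EVL-HTS}
Let $\mu$ be an acip and let $\zeta$ be in its support.
\begin{itemize}
\item If $M_n$ has an EVL $H$, then there are HTS to balls at $\zeta$, given by
$G(t)=H(\tau^{-1}(t))$ for $t>0$.
\item If this EVL coincides with that of $\hat M_n$, then the HTS are
exponential.
\end{itemize}
\end{theorem}

The same proof gives the version for singular measures in
\cite[Theorems 1 and 2]{FFT2}.

\begin{corollary}\label{cor:singular}
Let $\mu$ be any invariant probability measure satisfying \eqref{eq:h}, and
take $\varphi(x)=g\big(h(\dist(x,\zeta))\big)$. Then the conclusions of both
theorems hold, with $\alpha=\beta$ for type 2 and $\alpha=\gamma$ for type 3.
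\end{corollary}

In \cite{FFT1} the two theorems have separate proofs. For the first, the ball
is held fixed and the time $n$ is moved to the scale in \eqref{eq:HTS}, at the
cost of an error term. For the second, auxiliary times $\ell_n$ are built from
the density, and the radii $g^{-1}(u_{\ell_n})$ are shown to be asymptotic to
the given ones. Then both the time and the ball are moved, each with its own
error term. The later treatments \cite{FFT2} and \cite[Section 5.3]{book} also
prove the two directions separately. Haydn and Kupsa \cite{HK} pass from
hitting times to maxima by an exact identity combined with uniform convergence
of the hitting time distributions.

In the proof below the time is never moved and radii are never compared. For
fixed $t$, the event in \eqref{eq:HTS} says exactly that $B_\delta$ is avoided
for a certain number $n(\delta)$ of steps. We compare it with the maximum of
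that many observations. Since $n(\delta)$ takes every large value, the
resulting inequality, \eqref{eq:key}, can be read in both directions. This one
estimate replaces the three error estimates and the asymptotics of radii in
\cite{FFT1}.

The simplification lies in this two-way use of one comparison; the ingredients
are known. The union bound \eqref{eq:union} is the usual way of changing a
level or a target, as in \cite[Section 3.6]{LLR} and \cite[Section 2]{FFT1}.
The identity \eqref{eq:dual} is in \cite[Section 5.3]{book} and \cite{HK}.
Balls of prescribed measure are used in \cite{FFT2}, and in \cite{KKP} they
serve to make the time in \eqref{eq:HTS} an integer. The levels in
Lemma~\ref{lem:levels} are those of \cite{FFT1}. No result from these works is
assumed in Section~\ref{sec:proofs}.

We write $A\sim B$ when $A/B\to1$ in the limit under consideration.

\section{Proofs of the main results}\label{sec:proofs}

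We use the invariance of $\mu$ in two ways. First,
$f^{-1}\{M_n\le u\}=\{r_{\{X_0>u\}}>n\}$, so
\begin{equation}\label{eq:dual}
\mu(M_n\le u)=\mu\big(r_{\{X_0>u\}}>n\big).
\end{equation}
Second, if $A\subset B$, then $\{r_A>n\}$ contains $\{r_B>n\}$, and the
difference lies in $\bigcup_{j=1}^nf^{-j}(B\setminus A)$. Hence, whenever one
of $A,B$ contains the other,
\begin{equation}\label{eq:union}
\big|\mu(r_A>n)-\mu(r_B>n)\big|\le\big|n\mu(A)-n\mu(B)\big|.
\end{equation}

The equivalence is contained in the next proposition.

\begin{proposition}\label{prop:main}
Let $t>0$, and let $(u_n)$ be any levels with $n\mu(X_0>u_n)\to t$. If either
of the limits
\[
\lim_{\delta\to0}\mu\left(r_{B_\delta}\ge\frac t{h(\delta)}\right),
\qquad\lim_{n\to\infty}\mu(M_n\le u_n)
\]
exists, then so does the other, and they are equal.
\end{proposition}

\begin{proof}
Put $U_n:=\{X_0>u_n\}$. As $\mu(U_n)$ is eventually positive and tends to $0$,
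the levels $u_n$ tend to $g(0)$ from below. By \eqref{eq:ball}, $U_n$ is a ball
centred at $\zeta$ for large $n$.

Given a small $\delta>0$, let $n=n(\delta)$ be the integer with
\[
n\,h(\delta)<t\le(n+1)\,h(\delta).
\]
Hitting times are integers or infinite, so
$\{r_{B_\delta}\ge t/h(\delta)\}=\{r_{B_\delta}>n\}$. Since concentric balls
are nested, \eqref{eq:dual} and \eqref{eq:union} give
\begin{equation}\label{eq:key}
\left|\mu\left(r_{B_\delta}\ge\frac t{h(\delta)}\right)-\mu(M_n\le u_n)\right|
\le|n\,h(\delta)-n\mu(U_n)|\le h(\delta)+|t-n\mu(U_n)|.
\end{equation}
As $\delta\to0$ we have $n(\delta)\to\infty$, and the right hand side tends to
$0$. So if the second limit exists, the first exists and equals it.

Conversely, by \eqref{eq:h} and the Intermediate Value Theorem, for each large
$n$ there is $\delta_n$ with $h(\delta_n)=t/(n+1)$. Then $\delta_n\to0$ and
$n(\delta_n)=n$, so \eqref{eq:key} at $\delta=\delta_n$ gives the other
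implication.
\end{proof}

For Theorem~\ref{thm:HTS-EVL} we must also produce linear levels satisfying
\eqref{eq:tau}. This step does not involve the dynamics. Under the hypotheses
of that theorem, $h(\delta)\sim c\,\delta^d$ for some $c\in(0,\infty)$, so by
\eqref{eq:ball},
\begin{equation}\label{eq:tail}
\mu(X_0>u)\sim c\,\big(g^{-1}(u)\big)^d\quad\text{as }u\uparrow g(0).
\end{equation}

\begin{lemma}\label{lem:levels}
If \eqref{eq:tail} holds and $g$ is of type $i$, then there are increasing
affine functions $u_n(y)$ satisfying \eqref{eq:tau} on $J_i$ with
$\tau=\tau_i$, where $\alpha$ is as in Theorem~\ref{thm:HTS-EVL}.
\end{lemma}

\begin{proof}
Let $L_s(y)$ be $s+yp(s)/d$, $\;sy$ or $D+(D-s)y$, according as $i=1$, $2$ or
$3$. For $s<g(0)$ close to $g(0)$ this is increasing and affine in $y$. In all
three cases the definition of the type reads
\[
g^{-1}(L_s(y))/g^{-1}(s)\to\tau_i(y)^{1/d}
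\quad\text{as }s\uparrow g(0),\quad\text{for }y\in J_i.
\]
For large $n$ put $s_n:=g\big((cn)^{-1/d}\big)$ and $u_n:=L_{s_n}$. Then
$g^{-1}(u_n(y))\sim(\tau_i(y)/(cn))^{1/d}\to0$, and \eqref{eq:tail} gives
$n\mu(X_0>u_n(y))\to\tau_i(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HTS-EVL}]
Take the levels of Lemma~\ref{lem:levels}. For $y\in J_i$,
Proposition~\ref{prop:main} with $t=\tau_i(y)$ gives
$\mu(M_n\le u_n(y))\to G(\tau_i(y))$.

It remains to extend the limit to $\R$. Apply \eqref{eq:union} to two of the
sets $\{X_0>u_n(y)\}$, or to one of them and $\emptyset$, and let $n\to\infty$.
This gives $|G(s)-G(t)|\le|s-t|$ for all $s,t\ge0$. So if $G(t)\to0$ as
$t\to\infty$, then $G\circ\tau_i$ rises continuously from $0$ to $1$ across
$J_i$, and extends to a continuous, hence non-degenerate, d.f.\ $H$. The
functions $y\mapsto\mu(M_n\le u_n(y))$ are non-decreasing with values in
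$[0,1]$, so their convergence to $H$ on $J_i$ forces convergence on $\R$.

If $G(t)=\e^{-t}$, then $H=\ev_i$, which is the law of $\hat M_n$ by
\eqref{eq:iid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EVL-HTS}]
Given $t>0$, let $y=\tau^{-1}(t)$. Proposition~\ref{prop:main}, applied to the
levels $u_n(y)$, gives \eqref{eq:HTS} with $G(t)=H(y)$. If the EVL coincides
with that of $\hat M_n$, then $H(y)=\e^{-t}$ by \eqref{eq:iid}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:singular}]
For $u<g(0)$ close to $g(0)$, let $\ell$ be the least radius with
$h(\ell)=g^{-1}(u)$. Then $\{X_0>u\}=B_\ell$. So these sets are again balls
centred at $\zeta$, and \eqref{eq:tail} holds with $1$ in place of both $c$ and
$d$. Apart from invariance and \eqref{eq:h}, nothing else about $\mu$ or
$\varphi$ was used above.
\end{proof}

\section{Remarks on the hypotheses}\label{sec:hyp}

This section checks that our formulation is no weaker than that of \cite{FFT1}.
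It is not used in the proofs.

\begin{remark}\label{rem:tau}
In the setting of Theorem~\ref{thm:HTS-EVL}, the form of $\tau$ need not be
built into the definition of an EVL. The reason is Khinchin's argument on
convergence of types. Suppose that increasing affine levels $v_n(y)$ satisfy
\eqref{eq:H} for a non-degenerate d.f.\ $H$, and satisfy \eqref{eq:tau} with
some finite $\tau(y)$ whenever $0<H(y)<1$. Write $v_n=u_n\circ z_n$, with $u_n$
from Lemma~\ref{lem:levels} and $z_n$ increasing and affine.

There is an interval on which $0<H<1$, and there $\tau\ge1-H>0$ by
\eqref{eq:union}. The lemma and monotonicity force
$z_n\to\tau_i^{-1}\circ\tau$ on this interval. Hence $z_n$ converges on $\R$ to
an affine map $z$, and $n\mu(X_0>v_n(y))\to\tau_i(z(y))$ whenever
$z(y)\in J_i$. If $z$ were constant, \eqref{eq:union} would make $H$ constant.
So after the affine change of variable $z$ we have an EVL in the sense of
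Section~\ref{subsec:EVL}.
\end{remark}

\begin{remark}
For general $G$, what is proved in \cite{FFT1} is the convergence to
$G\circ\tau_i$ on $J_i$. Theorem~\ref{thm:HTS-EVL} gives this with no condition
on $G$. Some condition is needed for the limit to be a d.f.: the identity map
has $G\equiv1$, which gives $H\equiv1$ for type 1. In \cite{FFT2}, the limit
law in the definition of HTS is required to be a non-degenerate distribution.
\end{remark}

\subsection{An Example}

The levels in \cite{FFT1} are defined only when $0<\rho(\zeta)<\infty$, and the
positivity is made explicit in \cite{FFT2}. We show that
Theorem~\ref{thm:HTS-EVL} is false for $\rho(\zeta)=0$.

The doubling map of the circle, with Lebesgue measure, has exponential HTS to
balls at almost every point \cite{BSTV,HLV}. Let $\zeta$ be such a point.
Choose a continuous probability density $\rho$, symmetric about $\zeta$ and
positive away from $\zeta$, whose measure $\mu$ has $h(\delta)=\e^{-1/\delta}$
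for small $\delta$. Then the Differentiation Theorem holds at $\zeta$, with
$\rho(\zeta)=0$. The orientation preserving homeomorphism which fixes $\zeta$
and carries Lebesgue measure to $\mu$ sends balls centred at $\zeta$ to balls
centred at $\zeta$. Conjugating by it, we get a map with acip $\mu$ and
exponential HTS to balls at $\zeta$.

Take $g(x)=-x$, which is of type 3, and
\[
u_n(y)=-\frac1{\log n}+\frac y{(\log n)^2}.
\]
Then $n\mu(X_0>u_n(y))=n\,\e^{1/u_n(y)}\to\e^{-y}$, so by
Proposition~\ref{prop:main} the EVL of $M_n$ is $\ev_1$. Two non-degenerate
limits of one sequence under linear normalisations differ by an affine change
of variable \cite[Theorem 1.2.3]{LLR}. Hence no linear normalisation gives
$\ev_3$.

\end{document}
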